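\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\A}{\mathcal A}
\newcommand{\Lv}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Rre}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Heat Equations and the Weighted $\dbar$-Problem for Coupled Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the heat kernel of the $\dbar$-Laplacian with weight $\tau P$ on $\C^d$, together with all of its derivatives in time, space, and $\tau$. Such bounds were previously considered for decoupled $P$. Our class of weights contains the decoupled polynomials, all convex polynomials, and all sums of squared moduli of holomorphic polynomials, with no finite type hypothesis. The estimates do not extend to all plurisubharmonic polynomials: they fail for a polynomial of finite type on $\C^3$. We also show that the large time decay stated by Raich in one variable holds only when the Laplacian of the weight is constant, and we replace it with decay in a classical action.
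\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This article is about the dependence of the weighted $\dbar$-heat kernel on the strength $\tau$ of a polynomial weight $\tau P$. In \cite{Rai12}, Raich gives estimates in which each suitably twisted $\tau$-derivative of the kernel gains a factor of $1/\tau$, uniformly in time. He works in one variable and reaches $\C^d$ when $P=p_1(z_1)+\cdots+p_d(z_d)$, in which case the kernel is a product.

We prove estimates of this kind, on forms of every degree, for a large class of weights whose kernels do not factor. It is natural to ask whether plurisubharmonicity alone is enough. We show that it is not, even under a finite type hypothesis.

Our results also change the picture in one variable. The exponential factors in the main theorem of \cite{Rai12}, which are inherited from \cite{Rai06}, turn out to be too strong. We disprove them and supply a replacement. None of our proofs uses the estimates of \cite{Rai06,Rai07,Rai12}.

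\subsection{The set-up -- heat equations in $(0,\infty)\times\C^d$}
For a smooth real function $\vp$ on $\C^d$, let
\[
D_\vp=e^{-\vp}\dbar e^{\vp},\qquad \Pi_\vp=D_\vp+D_\vp^*,\qquad \Box_\vp=\Pi_\vp^2 .
\]
These operators act on forms with coefficients in $L^2(\C^d)$, and the $d\bar z_J$ are orthonormal. The operator $\Pi_\vp$ is essentially self-adjoint on $C_c^\infty$.

Let $P$ be a plurisubharmonic polynomial that is not pluriharmonic, and let $\tau>0$. We write $H^q_{\tau P}(s,z,w)$ for the matrix-valued kernel of $e^{-s\Box_{\tau P}}$ on $(0,q)$-forms. On functions, the semigroup converges strongly as $s\to\infty$ to the Szeg\"o projection onto $\ker D_{\tau P}$. The kernel of this projection is
\[
S_{\tau P}(z,w)=e^{-\tau P(z)}K_{\tau P}(z,w)e^{-\tau P(w)},
\]
where $K_{\tau P}$ is the Bergman kernel of $L^2(\C^d,e^{-2\tau P})$. When $d=1$, the kernels called $H_{\tau p}$ and $\tilde H_{\tau p}$ in \cite{Rai12} are $H^1_{\tau p}$ and $H^0_{\tau p}$.

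\section{Discussion of earlier work}\label{sec:background}

\subsection{Heat kernels on polynomial models}
A partial Fourier transform carries the Kohn Laplacian on $\{\Imm z_{d+1}=P(z)\}$ to $\Box_{\tau P}$, so bounds on $\tau$-derivatives express decay in $\Rre z_{d+1}$. For $d=1$, Raich treats space and time derivatives in \cite{Rai06,Rai07} and $\tau$-derivatives in \cite{Rai12}. Boggess and Raich \cite{BR} control the growth of the constants with the number of $\tau$-derivatives, again for $d=1$ and with a gain of at most $\tau^{-2}$. I know of no such pointwise bounds for general convex weights or sums of squares.

\subsection{Schr\"odinger operators and weighted Bergman kernels}
For $d=q=1$, $\Box_{\tau p}$ is a magnetic Schr\"odinger operator. Kurata \cite{Ku} proves stretched exponential decay in time for its heat kernel, with exponent $1/\deg p$ in the form quoted in \cite{Rai06}. Christ \cite{Ch} proves that the Szeg\"o kernel decays in an Agmon distance. Delin \cite{De} and Dall'Ara \cite{Da1,Da2} extend Christ's result to $\C^d$, assuming strict plurisubharmonicity and a scalar coercivity condition, respectively. Dall'Ara suggests that a matrix-valued condition should give better bounds, and \eqref{eq:coercive} below is a condition of this type. These papers do not estimate $\tau$-derivatives.

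\subsection{Dependence on the weight}
Pasternak-Winiarski \cite{PW} differentiates Bergman projections under bounded changes of weight. Marinescu and Xing \cite{MX} combine such formulas with weighted $L^2$ estimates to treat powers of the boundary distance on bounded domains. Analytic dependence of Hodge--Dirac operators on bounded coefficients appears in \cite{AKM}. Our identity \eqref{eq:riccati} is a resolvent version of the formula for the derivative of a projection. It takes the place of Duhamel's principle and the double induction in \cite{Rai12}.

\section{Results}\label{sec:results}

Let $P(x,\bar y)$ be the polarization of $P$, and let $A_{\alpha\beta}(w)=\p^\alpha\dbar^\beta P(w)/\alpha!\beta!$. Set
\[
P_w(x)=\sum_{|\alpha|,|\beta|\ge1}A_{\alpha\beta}(w)(x-w)^\alpha\overline{(x-w)}{}^\beta,\qquad
\Lambda(w,\delta)=\sum_{|\alpha|,|\beta|\ge1}|A_{\alpha\beta}(w)|\delta^{|\alpha|+|\beta|}.
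\]
The polynomial $P_w$ is Calabi's diastasis, and we use the same notation for other real polynomials. Define $\mu(z)=\mu(z,1/\tau)$ by $\Lambda(z,\mu(z))=1/\tau$, and put $\Delta_z=\min\{\mu(z),s^{1/2}\}$. Then
\[
\Lambda(z,\Delta_z)=\min\{1/\tau,\Lambda(z,s^{1/2})\}.
\]
Up to constants, these are the size functions of \cite{Rai12}. As in that paper, we use the twist $T(w,z)=2\Imm P(z,\bar w)$ and the operators
\[
\bar Z_j=\frac{\p}{\p\bar z_j}+\tau\frac{\p P}{\p \bar z_j},\qquad
Z_j=\frac{\p}{\p z_j}-\tau\frac{\p P}{\p z_j},\qquad
M=\frac{\p}{\p\tau}-iT(w,z).
\]
The complex conjugates of $\bar Z_j$ and $Z_j$, acting in $w$, are $W_j$ and $\bar W_j$. We write $Y^J\in(n,\ell_1,\ell_2)$ if $Y^J$ is a product, in any order, of $n$ factors $M$, $\ell_1$ factors $Z_j,\bar Z_j$, and $\ell_2$ factors $W_j,\bar W_j$.

\begin{defn}
A \emph{block} is a real polynomial $Q$ on $\C^k$ that is harmonic on no complex line and is either convex, or subharmonic with $k=1$. We call $P$ \emph{composite} if, modulo a pluriharmonic polynomial,
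\[
P=Q_1\circ F_1+\cdots+Q_r\circ F_r ,
\]
where the $Q_j$ are blocks and the $F_j:\C^d\to\C^{k_j}$ are holomorphic polynomial maps.
\end{defn}

There is no condition on the number of terms or on the maps $F_j$. Decoupled polynomials and sums $\sum|F_j|^2$ are composite. So is every convex polynomial. Indeed, if it is harmonic on a complex line, then after subtraction of an affine function it is constant on all parallel lines, and we can pass to the quotient.

For a block $Q$, let
\[
\Lambda_Q(x;v)=\sup_{|\zeta|\le1}|Q_x(x+\zeta v)|.
\]
By Lemma \ref{lem:metric}, there is a smooth Hermitian metric $|v|_{x,\tau}$ on $\C^k$ whose unit vectors satisfy $\tau\Lambda_Q(x;v)\sim1$. Let $\rho_Q$ be its distance function. For composite $P$, we use the metric of $Q_j$ in the $j$th term and define
\[
\rho(z,w)=\sum_j\rho_{Q_j}\big(F_j(z),F_j(w)\big),\qquad
\Theta_z(\xi)=\sum_j|F_j'(z)\xi|^2_{F_j(z),\tau}.
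\]
Let $V_q(z)$ be the sum of the $q$ smallest eigenvalues of $\Theta_z$, with $V_0=0$. The associated action is
\[
\A_q(s,z,w)=\inf\Big\{\int_0^s\big(|\gamma'|^2+V_q(\gamma)\big)\,dt:\ \gamma(0)=w,\ \gamma(s)=z\Big\}\ \ge\ \frac{|z-w|^2}{s}.
\]
For example, if $P=|F|^2$, then $\rho(z,w)\sim\tau^{1/2}|F(z)-F(w)|$ and $\Theta$ is comparable to the Levi form of $\tau P$. If $d=1$ and $P=p$ is viewed as a single block, then $V_1\sim\mu^{-2}$ and $\rho$ is comparable to Christ's distance.

Here is the main result.

\begin{thm}\label{thm:main}
Let $P$ be composite and $0\le q\le d$. If $Y^J\in(n,\ell_1,\ell_2)$ and $k\ge0$, then for all $\tau,s>0$ and $z,w\in\C^d$,
\[
\Big|\frac{\p^k}{\p s^k}Y^JH^q_{\tau P}(s,z,w)\Big|
\le C\,\frac{\Lambda(z,\Delta_z)^n}{s^k\,\Delta_z^{d+\ell_1}\Delta_w^{d+\ell_2}}\;e^{-c\A_q(s,z,w)}\,e^{-c\rho(z,w)} .
\]
The constant $c>0$ depends only on $d$, $r$, the $k_j$, and the degrees of the $Q_j$ and $F_j$. The constant $C$ depends in addition on $k,n,\ell_1,\ell_2$.
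\end{thm}

For the Szeg\"o kernel we obtain the best possible factor in front of the exponential.

\begin{thm}\label{thm:szego}
If $P$ is composite and $n\geq0$, then
\[
|M^nS_{\tau P}(z,w)|\le C_n\tau^{-n}\,S_{\tau P}(z,z)^{1/2}S_{\tau P}(w,w)^{1/2}\,e^{-c\rho(z,w)}.
\]
\end{thm}

In one variable, Theorem \ref{thm:main} gives the following bound.

\begin{cor}\label{cor:one}
Let $p$ be a subharmonic, nonharmonic polynomial of degree $m$ on $\C$, and let $Y^J\in(n,\ell_1,\ell_2)$ with $\ell=\ell_1+\ell_2$. Then
\[
\Big|\frac{\p^k}{\p s^k}Y^JH^1_{\tau p}(s,z,w)\Big|\le C\frac{\Lambda(z,\Delta_z)^n}{s^{1+k+\ell/2}}\,e^{-c\A_1(s,z,w)} .
\]
Moreover, with $\theta=\big(2\sum_{j=2}^m1/j\big)^{-1}$,
\begin{equation}\label{eq:theta}
\frac{|z-w|^2}s+\rho(z,w)+\Big(\frac{s}{\mu(z)^2}\Big)^\theta+\Big(\frac{s}{\mu(w)^2}\Big)^\theta\le C\big(1+\A_1(s,z,w)\big).
\end{equation}
\end{cor}

The exponent $\theta$ is of order $1/\log m$, compared with $1/m$ in Kurata's bound. Theorem 4.2 of \cite{Rai12} and Theorem 1 of \cite{Rai06} assert time decay with exponent $1$ for every $p$. By the corollary, this is correct when $\triangle p$ is constant, since harmonic terms can be discarded. It is correct in no other case.

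\begin{thm}\label{thm:false}
\emph{(a)} Let $p$ be a subharmonic polynomial with $\triangle p$ nonconstant, and fix $\tau>0$. There are no constants $C,c>0$ so that $H^1_{\tau p}(s,z,z)\le Cs^{-1}e^{-cs/\mu(z)^2}$ for all $s$ and $z$.

\emph{(b)} Let $p=(\Rre z)^4$ and $\tau=1$. There are no constants $C,c>0$ so that $|S_{p}(z,w)|\le C\mu(z)^{-2}e^{-c|z-w|/\mu(z)}$ for all $z$ and $w$.
\end{thm}

By (b), $\rho(z,w)$ cannot be replaced by the quantity $|z-w|/\mu(z)$ that appears in \cite[Theorem 4.4]{Rai12}.

Finally, the $\tau$-derivative estimates fail for general plurisubharmonic polynomials.

\begin{thm}\label{thm:counter}
There is a polynomial $P$ on $\C^3$ such that $P-|z|^{22}$ is plurisubharmonic and the following holds. For no $N\in\R$ and no neighborhood $\mathcal U$ of the origin are there constants $C_n$ with
\begin{equation}\label{eq:symbol}
\Big|\frac{\p^n}{\p\tau^n}S_{\tau P}(z,z)\Big|\le C_n\tau^{N-n}\qquad\text{for all } z\in \mathcal U,\ \tau\ge1,\ n\ge0.
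\end{equation}
\end{thm}

This $P$ is strictly plurisubharmonic away from the origin, and its model hypersurface has finite type. The bound of Theorem \ref{thm:main} for $q=0$, even without its exponential factors, would give \eqref{eq:symbol} with $N=3$ as $s\to\infty$. The failure occurs on the diagonal, where $M=\p/\p\tau$, so it is not caused by the choice of twist.

\begin{rem}
The radii $\Delta_z$ are isotropic. For decoupled $P$, one obtains a better prefactor by multiplying the one-variable bounds. We claim no matching lower bounds off the diagonal, and we do not claim that $\theta$ is optimal. Unlike \cite{BR}, we do not track the dependence of $C$ on $n$.
\end{rem}

\section{The geometry of composite weights}\label{sec:geometry}

Let $m$ bound the degrees of $P_w$, $Q_j$ and $F_j$. We write $\Lv\vp$ for the Levi form of $\vp$ and $|\p\vp|^2$ for the Hermitian form $\xi\mapsto|\p\vp(\xi)|^2$. We often use the equivalence of norms on polynomials of bounded degree. In particular, the mean and the supremum of a nonnegative polynomial on a disc are comparable. The geometry of convex blocks is modeled on McNeal's \cite{Mc}, and the use of bounded functions with large Levi form goes back to Catlin \cite{Ca}.

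\subsection{A single block}
The polynomial $\zeta\mapsto Q_x(x+\zeta v)$ consists of the terms of $Q(x+\zeta v)$ that are divisible by $|\zeta|^2$. Hence $\Lambda_Q(x;v)>0$ for $v\ne0$, and
\begin{equation}\label{eq:homog}
ct^2\Lambda_Q(x;v)\le\Lambda_Q(x;tv)\le Ct^m\Lambda_Q(x;v),\qquad t\ge1.
\end{equation}
For convex $Q$, let $Q^x(v)=Q(x+v)-Q(x)-dQ(x)v\ge0$. The functions $Q^x(\zeta v)$ and $Q_x(x+\zeta v)$ have the same mean on the unit disc, so
\begin{equation}\label{eq:convex}
\Lambda_Q(x;v)\sim\sup_{|\zeta|\le1}Q^x(\zeta v).
\end{equation}
The right side is convex in $v$. Therefore
\begin{equation}\label{eq:quasi}
\Lambda_Q(x;u+v)\le C\big(\Lambda_Q(x;u)+\Lambda_Q(x;v)\big).
\end{equation}
When $k=1$, \eqref{eq:quasi} follows directly from \eqref{eq:homog}. In either case, the right side of \eqref{eq:quasi} controls all coefficients of the polynomial $(\zeta_1,\zeta_2)\mapsto Q_x(x+\zeta_1u+\zeta_2v)$. Consequently,
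\begin{equation}\label{eq:bidisc}
\Lambda_Q(x+u;v)+\big|Q_x(x+u,\overline{x+v})\big|\le C\big(\Lambda_Q(x;u)+\Lambda_Q(x;v)\big).
\end{equation}

\begin{lem}\label{lem:metric}
Let $Q$ be a block. There is a smooth Hermitian metric $g_x(v)=|v|^2_{x,\tau}$ with $\tau\Lambda_Q(x;v)\sim1$ when $|v|_{x,\tau}=1$. It has the following properties, with constants depending only on $k$ and $m$.
\begin{enumerate}\renewcommand{\theenumi}{\alph{enumi}}
\item If $|u|_{x,\tau}\le R$, then $C_R^{-1}g_x\le g_{x+u}\le C_Rg_x$.
\item If $\kappa\ge1$, then $|v|_{x,\tau/\kappa}\le C\kappa^{-1/m}|v|_{x,\tau}$.
\item $\tau\Lambda_Q(x;y-x)\le C(1+\rho_Q(x,y))^m$.
\item For each $y$, there is a smooth $\tilde\rho\ge0$ with $|\tilde\rho-\rho_Q(\cdot,y)|\le C$, $|\p\tilde\rho|^2\le Cg$, and $\Lv\tilde\rho\le Cg$.
\item There are a constant $N$ and a smooth $b$ with $|b|\le C$ and $\Lv(b+N\tau Q)\ge cg$.
\end{enumerate}
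\end{lem}

\begin{proof}
By \eqref{eq:homog}, \eqref{eq:quasi} and Carath\'eodory's theorem, the compact balanced set $\{v:\tau\Lambda_Q(x;v)\le1\}$ is comparable to its convex hull. The John ellipsoid of that hull defines a Hermitian form $g_x$.

If $|u|_{x,\tau}\le R$, then \eqref{eq:bidisc} gives $g_{x+u}\le C_Rg_x$. In particular $|u|_{x+u,\tau}$ is bounded, and exchanging the two points proves (a). Thus $g$ is slowly varying \cite[\S1.4]{Ho2}. For any small $c>0$, we can therefore cover $\C^k$ by $g_{x_i}$-balls of radius $c$ about points $x_i$, so that the concentric balls of any fixed radius have bounded overlap. There is also a partition of unity $\chi_i$, supported in the doubled balls, with derivatives bounded relative to $g$. Replacing $g$ by $\sum\chi_ig_{x_i}$ makes it smooth, and $\tilde\rho=\sum\chi_i\rho_Q(x_i,y)$ satisfies (d).

Part (b) follows from \eqref{eq:homog}. For (c), suppose that $\kappa=\tau\Lambda_Q(x;y-x)\ge1$. Then $|y-x|_{x,\tau/\kappa}\sim1$. By (a), every path from $x$ to $y$ has length at least $c$ in the metric with parameter $\tau/\kappa$. By (b), $\rho_Q(x,y)\ge c\kappa^{1/m}$.

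For (e), it suffices to find for each $x$ a smooth function $b_x$, bounded by $C$ and supported in the $g_x$-ball of radius $C$, so that $\Lv(b_x+\tau Q)$ is nonnegative everywhere and at least $cg_x$ on the $g_x$-ball of radius $c$. We then take $b=\sum b_{x_i}$ and let $N$ bound the overlap. After a complex affine change of variables, $x=0$ and $g_0$ is Euclidean.

Suppose $k=1$. The supremum of $\tau\triangle Q$ on the unit disc is comparable to $1$, so $\tau\triangle Q\ge c$ on a disc $D(y,c)$ with $|y|\le1$. Choose nonnegative bump functions $\eta_1,\eta_2$, radial about $y$ and of equal mass, with $\eta_1\ge1$ on $D(y,2)$ and $\eta_2$ supported in $D(y,c)$. The equation $\triangle b_0=\ep(\eta_1-\eta_2)$ has a compactly supported radial solution, and this solution works for small $\ep$.

Suppose $Q$ is convex. By \eqref{eq:convex}, $\phi=\tau Q^0$ lies in a compact family of nonnegative convex polynomials that vanish at $0$ and vanish identically on no complex line through $0$. Let $e(v)$ be the mean of the real Hessian form of $\phi$ over the unit ball. If $e(v)=e(iv)=0$, then $\phi=0$ on $\C v$. By compactness, $\Lv e\ge cI$. Fix $\kappa$ so that $\Lv(\kappa e-|v|^2)\geq I$.

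If $\phi(v)=0$, then $\phi$ vanishes on $\R v$. By convexity it is constant on all parallel lines, so $e(v)=0$. By compactness again, $\phi\ge c$ on $\{|v|=1,\ \kappa e(v)\ge\frac14\}$. Hence, for small $\ep$, the function $\eta=\ep(\frac12+\kappa e-|v|^2)$ satisfies $\eta\le\phi-\ep/4$ on the unit sphere and $\eta\ge\phi+\ep/4$ for $|v|\le c$. Let $b_0$ be a regularized maximum of $\phi$ and $\eta$, minus $\phi$, on the unit ball, and let $b_0=0$ outside.
\end{proof}

\subsection{Pulling back to $\C^d$}
Composing the functions in Lemma \ref{lem:metric}(e) with the $F_j$ and adding, we obtain a smooth function $b$ on $\C^d$ with
\begin{equation}\label{eq:b}
|b|\le C,\qquad \Lv(b+N\tau P)\ge c_0\Theta .
\end{equation}
Fix $\tau$, $s$ and $w$, and set
\[
L=\Lambda(w,\Delta_w),\qquad \omega(x)=1+\rho(x,w)+s^{-1/2}|x-w|,\qquad \Theta^s=\Theta+s^{-1}I.
\]
Then
\begin{equation}\label{eq:growth}
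|P_w(x,\bar y)|\le CL\big(\omega(x)+\omega(y)\big)^m .
\end{equation}
Indeed, with $\Lambda(w,s^{1/2})$ in place of $L$, this is immediate from the definition of $\Lambda$. With $1/\tau$ in place of $L$, it follows from \eqref{eq:bidisc}, Lemma \ref{lem:metric}(c), and the identity $(Q\circ F)_w=Q_{F(w)}\circ F$.

By Lemma \ref{lem:metric}(d), the smooth function $\tilde\omega=\sum\tilde\rho_j\circ F_j+(1+|x-w|^2/s)^{1/2}$ satisfies
\begin{equation}\label{eq:omega}
|\tilde\omega-\omega|\le C,\qquad |\p\tilde\omega|^2\le C\Theta^s,\qquad \Lv\tilde\omega\le C\Theta^s .
\end{equation}

\begin{lem}\label{lem:local}
If $0<\delta\le\mu(z)$, then $\Theta\le C\delta^{-2}I$ and $\rho(\cdot,z)\le C$ on $B(z,2\delta)$.
\end{lem}

\begin{proof}
Consider one term $Q\circ F$. Let $x=F(z)$, $|v|\le3\delta$, and $\gamma(\zeta)=F(z+\zeta v)-x$. By Cauchy's estimates and Lemma \ref{lem:metric}(a), it suffices to show that $|\gamma(1)|_{x,\tau}\le C$. The other terms of $P$ are plurisubharmonic, so on the unit disc
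\begin{equation}\label{eq:lap}
0\le\tau\triangle_\zeta\big[ Q(x+\gamma(\zeta))\big]\le\tau\triangle_\zeta \big[P(z+\zeta v)\big]\le C.
\end{equation}

Suppose $k=1$. If $\gamma$ omits a value $a$ on the unit disc, then factoring $\gamma-a$ shows that $|\gamma(1)-a|\le2^m|a|$. Thus the image of the disc contains $D(0,c|\gamma(1)|)$. By \eqref{eq:lap} and a change of variables, the integral of $\tau\triangle Q$ over $D(x,c|\gamma(1)|)$ is bounded. This integral is comparable to $\tau\Lambda_Q(x;\gamma(1))$.

Suppose $Q$ is convex. The polynomial $\tau Q^x\circ\gamma$ is nonnegative and vanishes at $0$. By \eqref{eq:lap}, its mean on the disc is bounded, and hence so is its supremum. If $\gamma=\sum_{l\geq1} a_l\zeta^l$, then
\[
\tfrac12e^{i\vartheta}a_l=\frac1{2\pi}\int_0^{2\pi}\gamma(e^{it})\big(1+\cos(lt-\vartheta)\big)\,dt .
\]
Jensen's inequality gives $\tau Q^x(\frac12e^{i\vartheta}a_l)\le C$ for every $\vartheta$. By \eqref{eq:convex}, $|a_l|_{x,\tau}\le C$.
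\end{proof}

\section{Weighted estimates and $\tau$-derivatives of the semigroup}\label{sec:weighted}

We keep $\tau,s,w$ fixed and let the parameter of the operator be a variable $\sigma\ge\tau$. The quantities $\Theta,\rho,\omega$ and $L$ always refer to $\tau$. In this section, $D$, $\Pi$ and $\Box$ belong to the weight $\sigma P_w$, and
\[
\HH(\sigma,t)=e^{-t\Box_{\sigma P_w}}.
\]

\subsection{A weighted resolvent estimate}
Let $\iota_j$ and $\iota_\psi$ be the pointwise adjoints of $d\bar z_j\wedge$ and $\dbar\psi\wedge$. A Hermitian form acts on differential forms by $\Theta[v]=\sum\Theta_{j\bar k}\langle\iota_jv,\iota_kv\rangle$. This action preserves inequalities, $|\p\psi|^2[v]=|\iota_\psi v|^2$, and $\Theta[v]\ge V_q|v|^2$ for $(0,q)$-forms. For every smooth real $\vp$ and $v\in C_c^\infty$, the Morrey--Kohn--H\"ormander identity \cite{Ho1} gives
\begin{equation}\label{eq:MKH}
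\|\Pi_\vp v\|^2=\|D_\vp v\|^2+\|D^*_\vp v\|^2\ge2\int\Lv\vp[v].
\end{equation}
Let $\Gamma$ be the contour $|\Imm\lambda|=s^{-1/2}+\frac12|\Rre\lambda|$. The next lemma uses the method of weights with small gradient, as in \cite{De,BC}.

\begin{lem}\label{lem:resolvent}
For $v$ in the domain of $\Pi$,
\begin{equation}\label{eq:coercive}
\int\Theta[v]\le C\|\Pi v\|^2 .
\end{equation}
Also, there is $\ep_0>0$ so that for $0\le a\le\ep_0$, $\lambda\in\Gamma$, and $u$ in the domain of $\Pi$,
\begin{equation}\label{eq:resolvent}
\|e^{a\omega}Du\|+\|e^{a\omega}D^*u\|+|\lambda|\,\|e^{a\omega}u\|\le C\|e^{a\omega}(\Pi-\lambda)u\| .
\end{equation}
\end{lem}

\begin{proof}
Let $\psi\ge0$ be smooth with $\Lv\psi\le\ep\Theta^s$ and $|\p\psi|^2\le\ep\Theta^s$, and put $\vp=\sigma P_w-\psi$. With $b$ as in \eqref{eq:b}, let $\beta=ce^b$, where $c$ is chosen so that $\beta\le\min\{1/4,1/N\}$. Then
\[
\Lv(\vp+\beta)\ge c_0\beta\Theta-\Lv\psi+4|\p\beta|^2 .
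\]
For $v\in C_c^\infty$, apply \eqref{eq:MKH} with the weight $\vp+\beta$ to $e^{-\beta}v$. We have
\[
D_{\vp+\beta}(e^{-\beta}v)=e^{-\beta}D_\vp v,\qquad D^*_{\vp+\beta}(e^{-\beta}v)=e^{-\beta}(D_\vp^*v+2\iota_\beta v).
\]
Since $|D_\vp^*v+2\iota_\beta v|^2\le2|D_\vp^*v|^2+8|\iota_\beta v|^2$, the terms containing $\iota_\beta v$ cancel, leaving
\[
\int e^{-2\beta}(c_0\beta\Theta-\Lv\psi)[v]\le\|\Pi_\vp v\|^2 .
\]
The case $\psi=0$ gives \eqref{eq:coercive} by density. In general, for small $\ep$,
\begin{equation}\label{eq:iota}
\|\iota_\psi v\|^2\le\ep\int\Theta^s[v]\le C\ep\big(\|\Pi_\vp v\|^2+s^{-1}\|v\|^2\big).
\end{equation}

Now let $u\in C_c^\infty$ and $v=e^\psi u$. Then $e^\psi Du=D_\vp v$ and $e^\psi D^*u=D_\vp^*v+2\iota_\psi v$. The operator $\Pi_\vp$ is symmetric and $s^{-1/2}\le|\lambda|\le3|\Imm\lambda|$, so
\[
\|\Pi_\vp v\|+|\lambda|\|v\|\le C\|(\Pi_\vp-\lambda)v\|\le C\|e^\psi(\Pi-\lambda)u\|+C\|\iota_\psi v\|.
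\]
For small $\ep$, \eqref{eq:iota} allows us to absorb the last term. This proves \eqref{eq:resolvent} for $u\in C_c^\infty$, with $\psi$ in place of $a\omega$. If $\psi$ is bounded, the estimate extends to the domain of $\Pi$ by density. In general, the functions $j\tanh(\psi/j)$ satisfy the same hypotheses and increase to $\psi$, so monotone convergence applies. By \eqref{eq:omega}, we may take $\psi=a\tilde\omega$.
\end{proof}

\subsection{A Riccati equation}
The $\sigma$-derivative of $\Box$ contains $\nabla P_w$, which is too large to be useful. The following argument expresses the derivatives of the resolvent in terms of $P_w$ itself.

\begin{prop}\label{prop:deriv}
For $n,k\ge0$, $\sigma\ge\tau$, $s\le t\le2s$, and $f\in C_c^\infty$,
\[
\big\|e^{\ep_0\omega/2}\,\p_\sigma^n\p_t^k\HH(\sigma,t)f\big\|\le C_{n,k}L^ns^{-k}\|e^{\ep_0\omega}f\| .
\]
\end{prop}

\begin{proof}
Fix $\lambda\in\Gamma$. Let $\varepsilon$ act as $(-1)^q$ on $(0,q)$-forms, and set
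\[
X=\Pi-\lambda,\qquad B_\pm=D-D^*\pm\lambda\varepsilon,\qquad U_\pm=B_\pm X^{-1}.
\]
The commutator of $\Pi$ with a coordinate function is a constant matrix, so $X^{-1}$ is bounded on every polynomially weighted $L^2$ space. Also, $\Pi$ is a constant coefficient elliptic operator plus a polynomial matrix. Hence $X^{-1}$ is continuous on the Schwartz space, locally uniformly in $\sigma$, and it is smooth in $\sigma$ there by the resolvent identity. We compute on the Schwartz space.

Write $B=B_\pm$ and $U=U_\pm$. From $\p_\sigma D=[D,P_w]$ and $\p_\sigma D^*=-[D^*,P_w]$, we obtain
\[
\p_\sigma X=[B,P_w],\qquad \p_\sigma B=[X,P_w].
\]
Moreover, $B\Pi=-\Pi B$ and $B^2=\lambda^2-\Pi^2$. Therefore $BX^{-1}B=-(\Pi+\lambda)^{-1}B^2=X$, and
\begin{equation}\label{eq:riccati}
\p_\sigma U=(XP_w-P_wX)X^{-1}-BX^{-1}(BP_w-P_wB)X^{-1}=UP_wU-P_w .
\end{equation}

By induction, $\p_\sigma^nU$ is a fixed linear combination of words in $U$ and $P_w$, each containing $P_w$ exactly $n$ times. By \eqref{eq:resolvent}, $U$ is bounded for the norm $\|e^{a\omega}\cdot\|$ when $0\le a\le\ep_0$. By \eqref{eq:growth}, each factor $P_w$ costs at most $C_nL$ if we lower $a$ by $\ep_0/2n$. Since $X^{-1}=(2\lambda)^{-1}\varepsilon(U_+-U_-)$, it follows that
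\[
\|e^{\ep_0\omega/2}\p_\sigma^n(\Pi-\lambda)^{-1}f\|\le C_nL^n|\lambda|^{-1}\|e^{\ep_0\omega}f\| .
\]
To finish, differentiate the formula
\[
\HH(\sigma,t)=\frac1{2\pi i}\int_\Gamma e^{-t\lambda^2}(\lambda-\Pi)^{-1}\,d\lambda
\]
and note that $|e^{-t\lambda^2}|\le Ce^{-cs|\lambda|^2}$ and $|\lambda|\ge s^{-1/2}$ on $\Gamma$.
\end{proof}

\subsection{Decay in the action}
Now fix $z$ as well. Let
\[
B_z=B(z,\Delta_z),\qquad B_w=B(w,\Delta_w),\qquad E=\A_q(s,z,w)+\rho(z,w).
\]
By Lemma \ref{lem:local},
\begin{equation}\label{eq:balls}
\omega\le C\ \text{ on }B_w,\qquad \rho(z,w)-C\le\omega\le C(1+E)\ \text{ on }B_z .
\end{equation}

\begin{lem}\label{lem:decay}
For $\sigma\ge\tau$ and $s\le t\le2s$, the norm of $\HH(\sigma,t)$ on $(0,q)$-forms, from $L^2(B_w)$ to $L^2(B_z)$, is at most $Ce^{-cE}$.
\end{lem}

\begin{proof}
Proposition \ref{prop:deriv} and \eqref{eq:balls} give the bound $Ce^{-c\rho(z,w)}$. It remains to prove the bound $Ce^{-cA}$, where $A=\A_q(s,z,w)$. We use an energy estimate with a time-dependent weight, in the manner of Li and Yau \cite{LY}.

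For $0\le t\le2s$, let $a(t,x)$ be the minimum of $A$ and
\[
\inf_{\gamma(t)=x}\Big\{A\min\Big(1,\frac{\dist(\gamma(0),B_w)}{\Delta_w}\Big)+\int_0^t\big(|\gamma'|^2+V_q(\gamma)\big)\Big\}.
\]
Only paths in a fixed compact set can give a value below $A$, and $V_q$ is locally Lipschitz. Translating paths shows that $a$ is Lipschitz in $x$. Extending and shortening paths then shows that it is Lipschitz in $t$. Extending by a segment with velocity $\frac12\nabla a$ gives
\[
\p_ta+\tfrac14|\nabla a|^2\le V_q\qquad\text{almost everywhere}.
\]

Let $f$ be a $(0,q)$-form supported in $B_w$, and put $\psi=\ep a$ and $v=e^{\psi}\HH(\sigma,t)f$. Since $|[\Pi,\psi]v|=\frac12|\nabla\psi||v|$,
\[
\frac12\frac d{dt}\|v\|^2=\int\big(\p_t\psi+\tfrac14|\nabla\psi|^2\big)|v|^2-\|\Pi v\|^2\le\ep\int V_q|v|^2-\|\Pi v\|^2 .
\]
For small $\ep$, this is nonpositive by \eqref{eq:coercive}. As $a(0,\cdot)=0$ on $B_w$, we get $\|v\|\le\|f\|$.

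It now suffices to show that $a(t,x)\ge A/4-C$ for $x\in B_z$ and $s\le t\le2s$. Only paths starting in $B(w,2\Delta_w)$ matter. Join such a path to $w$ and $z$ by segments, traversed in times $\Delta_w^2$ and $\Delta_z^2$. By Lemma \ref{lem:local}, this adds at most $C$ to the action. The total time lies in $[s,4s]$, so reparametrizing linearly over $[0,s]$ multiplies the action by at most $4$.
\end{proof}

\section{Size estimates for $Y^JH^q_{\tau P}(s,z,w)$ -- Proof of Theorem \ref{thm:main}}\label{sec:size}

As in \cite{Rai12}, we interpolate between bounds with many derivatives and a bound with good decay.

\begin{proof}[Proof (Theorem \ref{thm:main})]
The kernel is Hermitian and $T$ is antisymmetric, so we may prove the estimate with $L=\Lambda(w,\Delta_w)$ in place of $\Lambda(z,\Delta_z)$.

We first change gauge. The function $h(x)=2P(x,\bar w)-P(w)$ is holomorphic and $P=P_w+\Rre h$. Hence the kernel $\HH(\sigma,t;x,y)$ of $\HH(\sigma,t)$ on $(0,q)$-forms satisfies
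\begin{equation}\label{eq:gauge}
H^q_{\sigma P}(t,x,y)=e^{i\sigma\Imm(h(x)-h(y))}\,\HH(\sigma,t;x,y).
\end{equation}
Also, $2\Imm P(x,\bar y)=2\Imm P_w(x,\bar y)+\Imm(h(x)-h(y))$. Conjugation by the phase in \eqref{eq:gauge} therefore turns each factor of $Y^J$ into the corresponding operator for $P_w$.

Next we rescale. Let $\eta=(1+E)^{-m}$, $\delta_z=\eta\Delta_z$, and $\delta_w=\eta\Delta_w$. For $(\sigma',t')\in[0,1]\times[1,2]$ and $x',y'$ in the unit ball, define
\[
G(\sigma',t',x',y')=(\delta_z\delta_w)^d\,\HH\big(\tau+\sigma'/L,\ st';\ z+\delta_zx',\ w+\delta_wy'\big).
\]
This is the kernel of $\HH$ after unitary rescaling of the two balls. Note that $\sigma L=\tau L+\sigma'\le2$.

By \eqref{eq:growth} and \eqref{eq:balls}, $|P_w|\le CL/\eta$ on $B_z\cup B_w$. Thus all derivatives of $P_w/L$ of positive order in $x'$ or $y'$ are bounded. Consequently, in the new variables, the coefficients of $\delta_zZ_j$, $\delta_z\bar Z_j$, $\delta_wW_j$, $\delta_w\bar W_j$, $\delta_z^2\Box$ and $\delta_w^2\Box$ are bounded with all their derivatives. The last two operators have principal part $-\frac14\triangle$. By the polarized bound \eqref{eq:growth}, the coefficients of
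\[
\eta L^{-1}M=\eta\,\p_{\sigma'}-2i\eta L^{-1}\Imm P_w(x,\bar y)
\]
are also bounded with all their derivatives.

Let $\chi$ be a cutoff in the unit ball that equals $1$ near $0$. Let $\hat G(\sigma',t',\xi,\xi')$ be the Fourier transform in $(x',y')$ of an entry of $\chi(x')G\chi(y')$. It is a matrix coefficient of $\HH$ between test forms of bounded norm, supported in $B_w$ and $B_z$. We have three bounds.
\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
\item Each derivative of $\hat G$ in $(\sigma',t')$ is bounded, by Proposition \ref{prop:deriv} and \eqref{eq:balls}.
\item $|\hat G|\le Ce^{-cE}$, by Lemma \ref{lem:decay}.
\item $|\hat G|\le C_j(1+|\xi|+|\xi'|)^{-j}$ for every $j$.
\end{enumerate}
To see (iii), note that $\|(\delta_z^2\Box)^j\HH\|\le C_j$ by the spectral theorem, since $\delta_z^2\le t$. Interior elliptic regularity gives rapid decay in $\xi$, uniformly in $\xi'$. Self-adjointness gives the same decay in $\xi'$.

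On the square, we have the Landau--Kolmogorov inequality $\|g\|_{C^l}\le C_l\|g\|_{C^0}^{1/2}\|g\|_{C^{2l}}^{1/2}$. Applying it with (i) and the geometric mean of (ii) and (iii) yields
\[
\|\hat G(\cdot,\cdot,\xi,\xi')\|_{C^l}\le C_{l,j}\,e^{-cE/4}(1+|\xi|+|\xi'|)^{-j/4}.
\]
By Fourier inversion, $G$ is smooth near $x'=y'=0$, and each of its derivatives at $(0,1,0,0)$ is $O(e^{-cE/4})$. Undoing the scaling, we find
\[
|\p_s^kY^JH^q_{\tau P}(s,z,w)|\le C(L/\eta)^ns^{-k}\delta_z^{-d-\ell_1}\delta_w^{-d-\ell_2}e^{-cE/4}.
\]
The powers of $1/\eta$ are absorbed by half of the exponential.
\end{proof}

\section{Size estimates for $M^nS_{\tau P}(z,w)$ -- Proof of Theorem \ref{thm:szego}}\label{sec:szego}

We use H\"ormander's theorem in the following form \cite{Ho1,Dem}. Let $\Phi$ be plurisubharmonic on $\C^d$, and let $\alpha$ be a $\dbar$-closed $(0,1)$-form with $|\bar\alpha(\xi)|^2\le h\,\Lv\Phi(\xi)$ for all $\xi$. If $\int he^{-\Phi}<\infty$, then $\dbar v=\alpha$ has a solution with $\int|v|^2e^{-\Phi}\le\int he^{-\Phi}$.

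\begin{lem}\label{lem:mean}
Each $z\in\C^d$ has an open neighborhood $\Omega_z$, on which $\rho(\cdot,z)\le C$, so that every holomorphic function $f$ on $\Omega_z$ satisfies
\[
|f(z)|^2e^{-2\tau P(z)}\le CS_{\tau P}(z,z)\int_{\Omega_z}|f|^2e^{-2\tau P}.
\]
\end{lem}

\begin{proof}
For $\kappa\ge1$, let
\[
\varrho(x)=\sum_j|F_j(x)-F_j(z)|^2_{F_j(z),\tau/\kappa},\qquad \Omega_z=\{\varrho<1\}.
\]
By parts (a) and (b) of Lemma \ref{lem:metric}, on $\Omega_z$ we have $\rho(\cdot,z)\le C_\kappa$ and $|\p\varrho|^2\le\Lv\varrho\le C\kappa^{-2/m}\Theta$.

Let $\chi\in C_c^\infty(-1,1)$ be nonnegative and equal to $1$ near $0$, and put $\Psi=d\,\chi(\varrho)\log\varrho\le0$. Then $\Lv\Psi\ge-C\kappa^{-2/m}\Theta$. By \eqref{eq:b}, we can fix $\kappa$ so that $\Phi=2\tau P+2b/N+\Psi$ has $\Lv\Phi\ge c\Theta$.

Solve $\dbar v=f\,\dbar(\chi\circ\varrho)$ with the weight $\Phi$. Since $\Psi$ is bounded on the support of the right side,
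\[
\int|v|^2e^{-2\tau P-\Psi}\le C\int_{\Omega_z}|f|^2e^{-2\tau P}.
\]
The function $e^{-\Psi}$ is not integrable near $z$, so $v(z)=0$. Thus $\chi(\varrho)f-v$ is an entire function that agrees with $f$ at $z$ and has controlled norm. The extremal property of the Bergman kernel finishes the proof.
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:szego})]
By \eqref{eq:gauge}, we may assume that $P=P_w$. Then $M=\p_\tau$ at $(z,w)$. By Theorem \ref{thm:main} and the Arzel\`a--Ascoli theorem, $H^0_{\sigma P}(s,x,y)\to S_{\sigma P}(x,y)$ as $s\to\infty$, locally uniformly with all derivatives in $(\sigma,x,y)$. Letting $s\to\infty$ in Proposition \ref{prop:deriv}, we see that $\p_\tau^nS_{\tau P}$ has norm at most $C_n\tau^{-n}e^{-c\rho(z,w)}$ from $L^2(\Omega_w)$ to $L^2(\Omega_z)$.

On $\Omega_z\cup\Omega_w$, \eqref{eq:growth} gives $\tau|P|\le C(1+\rho(z,w))^m$. By the Leibniz rule, the operator with kernel
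\[
e^{-\tau P(x)}\big(\p_\tau^nK_{\tau P}(x,y)\big)e^{-\tau P(y)}
\]
satisfies the same bound with a smaller $c$. The function $\p_\tau^nK_{\tau P}(x,y)$ is holomorphic in $x$ and $\bar y$. Apply Lemma \ref{lem:mean} in $x$, use duality, and apply the lemma again in $y$. The result is
\[
e^{-\tau P(z)-\tau P(w)}|\p_\tau^nK_{\tau P}(z,w)|\le C_n\tau^{-n}S_{\tau P}(z,z)^{1/2}S_{\tau P}(w,w)^{1/2}e^{-c\rho(z,w)} .
\]
A second use of the Leibniz rule completes the proof.
\end{proof}

\section{The one-variable case -- Proofs of Corollary \ref{cor:one} and Theorem \ref{thm:false}}\label{sec:one}

\begin{proof}[Proof (Corollary \ref{cor:one})]
Let $A=1+\A_1(s,z,w)$, and choose a path $\gamma$ from $w$ to $z$ with action at most $A$. Since $V_1\sim\mu^{-2}$, we have $\int|\gamma'|/\mu(\gamma)\le CA$, and so $\rho(z,w)\le CA$. Also, some point $x$ of $\gamma$ satisfies $s/\mu(x)^2\le CA$.

For $2\le j\le m$, let $a_j=\tau|\nabla^{j-2}\triangle p|$ and $b_j=\max_\gamma a_j^{1/j}$. We have $\mu^{-1}\sim\max_ja_j^{1/j}$. Hence, for $j<m$,
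\[
\big|\nabla a_j^{1+1/j}\big|\le Ca_{j+1}/\mu .
\]
Integrating along $\gamma$ from $x$ and taking $(j+1)$st roots gives
\[
b_j\le C\mu(x)^{-1}+CA^{1/(j+1)}b_{j+1}.
\]
Since $a_m$ is constant, $b_m\le C/\mu(x)$. By downward induction,
\[
\max_\gamma\frac s{\mu^2}\le C\frac{s}{\mu(x)^2}A^{2\sum_{j=3}^m1/j}\le CA^{1/\theta}.
\]
This proves \eqref{eq:theta}. In particular, $s^{1/2}/\Delta_z$ and $s^{1/2}/\Delta_w$ are bounded by a power of $A$, and the kernel estimate follows from Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:false})]
(a) Let $\Box=\Box_{\tau p}$ act on $(0,1)$-forms. Choose $\lambda$ and a nonzero $f$ in the spectral subspace of $[0,\lambda]$. The function $\cosh(t\sqrt\Box)f$ is annihilated by $\Box-\p_t^2$, an elliptic operator with analytic coefficients. Hence $f$ is real analytic. Writing $f=e^{-s\Box/2}e^{s\Box/2}f$ and using the Cauchy--Schwarz inequality, we get
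\[
|f(z)|^2\le H^1_{\tau p}(s,z,z)\,e^{s\lambda}\|f\|^2 .
\]
If the stated bound held, letting $s\to\infty$ would show that $f=0$ on the open set $\{c\mu^{-2}>\lambda\}$. This set is nonempty because $\mu^{-2}\ge\tau\triangle p/4$ is unbounded. Thus $f\equiv0$, a contradiction.

(b) By Plancherel's theorem in $\Imm z$, as in \cite{Na},
\[
K_p(x+iy,x)=\frac1{2\pi}\int_\R e^{iy\eta}\,\frac{e^{2x\eta}}{I(\eta)}\,d\eta,\qquad I(\eta)=\int_\R e^{2\eta t-2t^4}\,dt .
\]
Here $\mu(x+iy)^{-1}\ge|x|$. The stated bound would therefore extend $1/I$ holomorphically to the strip $|\Imm\eta|<c|x|$ for every $x$. But $I$ is entire of order $4/3$, so it has zeros by Hadamard's theorem. (These zeros also underlie the example of Christ and Geller \cite{CG}.)
\end{proof}

\section{A weight of finite type -- Proof of Theorem \ref{thm:counter}}\label{sec:counter}

\subsection{Discussion of strategy}
We construct a plurisubharmonic polynomial that is harmonic on each of four complex lines forming a square, but whose harmonic conjugates fail to close up around the square. Regularity propagates along complex curves (compare \cite{HT}), and one circuit of the square shifts the frequency dual to $\tau$. The Szeg\"o kernel must therefore oscillate in $\tau$. A third variable lets us place shrinking, nearly flat copies of the square near a point of finite type.

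\subsection{The weight}
Let $u(x)=\int_0^x(t^2-1)^2\,dt$. For $X=(x,y)\in\C^2$, put $f=(x^2-1)(y^2-1)$ and
\[
R_0(X)=|f|^2(1+|X|^2)^2+\Imm\big(u(x)\overline{u(y)}\big).
\]
Since $\Lv\log(1+|X|^2)\ge(1+|X|^2)^{-2}I$, the Levi form of the first term is at least $2|f|^2I$. The Levi form of the second is at least $-|u'(x)u'(y)|I=-|f|^2I$. Thus $R_0$ is plurisubharmonic.

For $z=(z',\zeta)\in\C^2\times\C$, let $R(z)=|\zeta|^{12}R_0(z'/\zeta)$. This is a homogeneous polynomial of degree $12$, and it is plurisubharmonic in $z'$. Hence
\[
\Lv R(\xi)\ge-C|z|^{10}|\xi||\xi_3|\ge-|\xi_3|^2-C^2|z|^{20}|\xi|^2 .
\]
We define
\[
P(z)=|\zeta|^2+R(z)+A|z|^{22},
\]
with $A$ so large that $P-|z|^{22}$ is plurisubharmonic.

\begin{lem}\label{lem:crude}
For $\tau\ge1$ and $|z|,|w|\le1$,
\[
|S_{\tau P}(z,w)|\le C\tau^6,\qquad \big|\nabla_z^j[S_{\tau P}(z,z)]\big|\le C_j\tau^{6+j},\qquad S_{\tau P}(w,w)\ge c .
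\]
\end{lem}

\begin{proof}
The upper bounds follow from the mean value inequality and Cauchy's estimates on balls of radius $1/\tau$, where $\tau P$ has bounded oscillation.

For the lower bound, the Ohsawa--Takegoshi theorem \cite{OT} gives a holomorphic function $g$ on $B(0,3)$ with $g(w)=e^{\tau P(w)}$ and $\int_{B(0,3)}|g|^2e^{-2\tau P}\le C$. Let $\chi\in C_c^\infty(B(0,3))$ equal $1$ on $B(0,2)$. Solve $\dbar v=g\dbar\chi$ with the weight
\[
\Phi=2\tau P-2|z|^{22}+|z|^2+6\log|z-w|.
\]
We have $\Lv\Phi\ge I$ and $\Phi\le2\tau P+C$ everywhere, and $\Phi\ge2\tau P-C$ on the support of $\dbar\chi$. Also, $e^{-\Phi}$ is not integrable near $w$. Hence $\chi g-v$ is entire, has bounded norm in $L^2(e^{-2\tau P})$, and equals $e^{\tau P(w)}$ at $w$.
\end{proof}

\subsection{Transport around the square}
\begin{proof}[Proof (Theorem \ref{thm:counter})]
Suppose that \eqref{eq:symbol} holds. Let $r>0$ be small, $1\le\sigma\le2$, and $\tau=\sigma r^{-13}$. Then
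\[
\tau P(rX,r)=\sigma r^{-11}+\sigma r^{-1}R_0(X)+\sigma Ar^9(1+|X|^2)^{11}.
\]
The last term is bounded for $|X|\le2r^{-1/3}$. Let $a=(1,1)$ and $a_r=(ra,r)$, and note that $R_0(a)=0$. Define the entire function
\[
G(X)=G_{r,\sigma}(X)=e^{-2\tau P(a_r)}K_{\tau P}\big((rX,r),a_r\big).
\]
By Lemma \ref{lem:crude},
\begin{equation}\label{eq:G}
G(a)\ge c,\qquad |G(X)|\le Cr^{-78}e^{\sigma R_0(X)/r}\quad\text{for }|X|\le2r^{-1/3}.
\end{equation}
We write $O(r^\infty)$ for a quantity that is $O(r^j)$ for every $j$. Say that $\nu\in\R$ is \emph{absent} at a corner $b=(\pm1,\pm1)$ if
\[
\int\chi(\sigma)e^{-i\sigma\nu/r}\,\p_X^\alpha G(b)\,d\sigma=O(r^\infty)
\]
for every multiindex $\alpha$ and every $\chi\in C_c^\infty(1,2)$. By \eqref{eq:G}, $0$ is not absent at $a$.

\emph{Step 1: every $\nu\ne0$ is absent at $a$.}
By \eqref{eq:symbol}, $|\p_\sigma^nS_{\tau P}(z,z)|\le C_nr^{-13N}$ on $\mathcal U$. Integration by parts shows that
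\[
\int\chi(\sigma) e^{-i\sigma\nu/r}S_{\tau P}(z,z)\,d\sigma=O(r^\infty)
\]
uniformly on $\mathcal U$. By Lemma \ref{lem:crude}, each $z$-derivative of this integral is bounded by a power of $1/r$. By interpolation, each is $O(r^\infty)$ on a fixed ball about the origin.

Holomorphic derivatives of $K_{\tau P}(z,z)=e^{2\tau P(z)}S_{\tau P}(z,z)$ fall only on the first argument of $K_{\tau P}$. Hence $\p_X^\alpha G(a)$ is a linear combination of derivatives of $S_{\tau P}(z,z)$ at $a_r$, with coefficients that are polynomials in $\sigma$, $r$ and $1/r$. Powers of $\sigma$ can be absorbed into $\chi$, and the claim follows.

\emph{Step 2: transport along a side.}
Order the corners cyclically as $(1,1)$, $(-1,1)$, $(-1,-1)$, $(1,-1)$, and let $b'$ follow $b=(b_1,b_2)$. Set $\nu_0=2u(1)^2>0$. We claim that if $\nu$ is absent at $b$, then $\nu+\nu_0$ is absent at $b'$.

Define
\[
h(X)=\begin{cases} iu(b_1)\big(u(y)-u(b_2)\big)&\text{if $b$ and $b'$ lie on $x=b_1$},\\
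-iu(b_2)\big(u(x)-u(b_1)\big)&\text{if $b$ and $b'$ lie on $y=b_2$}.\end{cases}
\]
Then $R_0=\Rre h$ on the complex line through $b$ and $b'$, and $h(b)=0$. Since $u$ is odd, $h(b')=i\nu_0$ on each of the four sides. The two cases are handled in the same way, so we treat the line $x=b_1$.

On the polydisc $|x-b_1|\le r^5$, $|y-b_2|\le r^{-1/3}$, we have $|R_0-\Rre h|\le Cr^{5-11/3}\le Cr$. By \eqref{eq:G}, the holomorphic function
\[
G_\chi(X)=\int\chi(\sigma)e^{-i\sigma\nu/r}e^{-\sigma h(X)/r}G(X)\,d\sigma
\]
is $O(r^{-78})$ there. Since $\nu$ is absent at $b$, every derivative of $G_\chi$ at $b$ is $O(r^\infty)$.

Fix $j$. By Cauchy's estimates, $\p_x^jG_\chi(b_1,y)=O(r^{-78-5j})$ for $|y-b_2|\le r^{-1/3}$. Expand this function in a Taylor series about $b_2$. For $|y-b_2|\le3$, the first $l$ terms are $O(r^\infty)$ and the remainder is $O(r^{-78-5j+l/3})$. Since $l$ and $j$ are arbitrary, every derivative of $G_\chi$ at $b'$ is $O(r^\infty)$.

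Finally, $e^{-i\sigma\nu_0/r}\p_X^\alpha G(b')$ is a linear combination of derivatives of $e^{-\sigma h/r}G$ at $b'$, with coefficients that are polynomials in $\sigma/r$. Since $\chi$ was arbitrary, the claim follows.

By Step 1, $-4\nu_0$ is absent at $a$. Four applications of Step 2 show that $0$ is absent at $a$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKM} A. Axelsson, S. Keith and A. McIntosh, \emph{Quadratic estimates and functional calculi of perturbed Dirac operators}, Invent. Math. 163 (2006).

\bibitem{BC} B. Berndtsson and Ph. Charpentier, \emph{A Sobolev mapping property of the Bergman kernel}, Math. Z. 235 (2000).

\bibitem{BR} A. Boggess and A. Raich, \emph{Heat kernels, smoothness estimates and exponential decay}, arXiv:1004.0193.

\bibitem{Ca} D. Catlin, \emph{Subelliptic estimates for the $\dbar$-Neumann problem on pseudoconvex domains}, Ann. of Math. 126 (1987).

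\bibitem{Ch} M. Christ, \emph{On the $\dbar$ equation in weighted $L^2$ norms in $\C^1$}, J. Geom. Anal. 1 (1991).

\bibitem{CG} M. Christ and D. Geller, \emph{Counterexamples to analytic hypoellipticity for domains of finite type}, Ann. of Math. 135 (1992).

\bibitem{Da1} G. M. Dall'Ara, \emph{Pointwise estimates of weighted Bergman kernels in several complex variables}, arXiv:1502.00865.

\bibitem{Da2} G. M. Dall'Ara, \emph{Coercivity of weighted Kohn Laplacians: the case of model monomial weights in $\C^2$}, arXiv:1502.02598.

\bibitem{De} H. Delin, \emph{Pointwise estimates for the weighted Bergman projection kernel in $\C^n$, using a weighted $L^2$ estimate for the $\dbar$ equation}, Ann. Inst. Fourier 48 (1998).

\bibitem{Dem} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\dbar$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. 15 (1982).

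\bibitem{HT} N. Hanges and F. Treves, \emph{Propagation of holomorphic extendability of CR functions}, Math. Ann. 263 (1983).

\bibitem{Ho1} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\dbar$ operator}, Acta Math. 113 (1965).

\bibitem{Ho2} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{Ku} K. Kurata, \emph{An estimate on the heat kernel of magnetic Schr\"odinger operators and uniformly elliptic operators with non-negative potentials}, J. London Math. Soc. 62 (2000).

\bibitem{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986).

\bibitem{MX} G. Marinescu and X. Xing, \emph{Parameter dependence of weighted Bergman kernels beyond smoothness}, arXiv:2609.24258.

\bibitem{Mc} J. D. McNeal, \emph{Estimates on the Bergman kernels of convex domains}, Adv. Math. 109 (1994).

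\bibitem{Na} A. Nagel, \emph{Vector fields and nonisotropic metrics}, in Beijing Lectures in Harmonic Analysis, Princeton Univ. Press, 1986.

\bibitem{OT} T. Ohsawa and K. Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. 195 (1987).

\bibitem{PW} Z. Pasternak-Winiarski, \emph{On the dependence of the reproducing kernel on the weight of integration}, J. Funct. Anal. 94 (1990).

\bibitem{Rai06} A. Raich, \emph{Heat equations in $\R\times\C$}, arXiv:math/0508571.

\bibitem{Rai07} A. Raich, \emph{Pointwise estimates for relative fundamental solutions of heat equations in $\R\times\C$}, arXiv:math/0605349.

\bibitem{Rai12} A. Raich, \emph{Heat equations and the weighted $\dbar$-problem}, arXiv:0704.2768.

\end{thebibliography}

\end{document}
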